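\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\M{\mathbb{M}}
\newcommand\SO{\operatorname{SO}(3)}
\newcommand\sym{\operatorname{sym}}
\newcommand\axl{\operatorname{axl}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ud{\,\mathrm{d}}
\newcommand\LL{\mathcal{L}}
\newcommand\wto{\rightharpoonup}
\newcommand\eps{\varepsilon}

\title{A short proof of the non-periodic homogenization of bending-torsion rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
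\maketitle

\begin{abstract}
We give a short proof of a theorem of Marohni\'c and Vel\v{c}i\'c: in the bending regime, the energy of a thin nonlinearly elastic rod $\Gamma$-converges along a subsequence to a bending-torsion energy, however the material is arranged. We load the linearized rod at its ends in four ways and take the weak limit of the resulting $4\times4$ compliance matrices. The limit quadratic form is obtained by inverting this matrix. One identity for the four solutions gives the lower bound, the recovery sequence and the agreement with the original relaxation formula.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the passage from three-dimensional elasticity to a rod model when the material depends on the thickness $h$ in an arbitrary way. The limit theorem is known, and our contribution is a simpler proof.

Variational derivations of one-dimensional models began with the string model of \cite{ABP}. The rigidity estimate of \cite{FJM} made the bending regime accessible, and in \cite{MM03} Mora and M\"uller obtained the bending-torsion theory for a fixed material. In \cite{MM08} they proved convergence of equilibria, using compensated compactness for the moments of the stress.

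Homogenization and dimension reduction have also been carried out together. Without periodicity this was done in \cite{BFF} for membranes, and in \cite{GM} for diffusion in thin domains, where explicit limit formulas are given. Bending rods with periodic microstructure were treated by two-scale convergence in \cite{Neu}, and with prestrain in \cite{BNS}.

Marohni\'c and Vel\v{c}i\'c \cite{MV} removed the periodicity assumption for rods. Following the work \cite{Vel} on plates, they define an abstract relaxed energy $K$ on open subsets of the central line. They extract a subsequence along a dense family of sets, construct equi-integrable relaxation sequences with prescribed boundary values, and glue these to prove locality. They then represent $K$ as an integral and prove coercivity of its density. Equi-integrable modifications are needed again in each of the two $\Gamma$-convergence inequalities. The later papers \cite{BPV,Paw} on equilibria build on the same construction.

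We replace this construction by four linear problems. In a rod loaded only at its ends, the resultant force and moment are known in every cross-section, whatever the material. The solutions for a unit axial force, a unit torque and two unit bending moments can therefore be paired with any other strain, and the limit of the pairing can be computed (Lemma~\ref{lem:key}). The limit density is then local and quadratic by its definition. The lower bound follows by completing a square, and the same four solutions give the recovery sequence. Only these four solutions are truncated, and only once.

The argument adapts the method of oscillating test functions \cite{MT}, and it extends the classical fact that in one dimension the homogenized coefficient is the inverse of the weak limit of the inverses. The decomposition in Lemma~\ref{lem:korn} is of the type introduced by Griso \cite{Gri}. The truncation with a logarithmic gain in the Appendix is a variant of the one in \cite{MM08}. We prove both. The cut-off of large strains comes from \cite{FJM}, and recovering the frame from an ordinary differential equation follows \cite{MV}. Apart from basic facts on Sobolev spaces, we quote three results: Korn's inequality, the rigidity estimate for rods, and Lipschitz truncation on $\R^3$. No result of \cite{MV} or \cite{Vel} is used.

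The lower and upper bounds are Theorems~\ref{thm:lower} and~\ref{thm:upper}. Proposition~\ref{prop:K} shows that our limit density is the one defined in \cite{MV}.

\subsection{Notation}

We write $x=(x_1,x')\in\R\times\R^2$ and $\nabla_h=(\partial_1,\frac1h\partial_2,\frac1h\partial_3)$. The space $\M^3$ of $3\times3$ matrices carries the product $F\cdot G=\operatorname{tr}(FG^t)$. For $m\in\R^3$ we put $\iota(m)=m\otimes e_1$. For $\kappa\in\R^3$, $\hat\kappa$ is the skew matrix with $\hat\kappa z=\kappa\wedge z$, and $\axl\hat\kappa=\kappa$. Components of vectors in $\R^4=\R\times\R^3$ are numbered $0,1,2,3$. The symbol $\|\cdot\|$ denotes the $L^2$ norm. Constants $c,C>0$ never depend on $h$. Unless we say otherwise, they may depend on a fixed test function or a fixed sequence.

\section{Derivation of the rod model}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain, with coordinates chosen so that
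\begin{equation}\label{eq:axes}
\int_\omega x_2\ud x'=\int_\omega x_3\ud x'=\int_\omega x_2x_3\ud x'=0 .
\end{equation}
Put $\mu_j=\int_\omega x_j^2\ud x'$, $d=(0,x_2,x_3)^t$ and $\Omega=(0,L)\times\omega$. Throughout, $0<h\le\min\{L,\frac12\}$.

\subsection{Framework}

\begin{definition}[Admissible material]\label{def:W}
Let $0<\eta_1\le\eta_2$ and $\rho>0$. A family of Borel functions $W^h:\Omega\times\M^3\to[0,+\infty]$ is admissible if there are numbers $\eps_h\to0$ such that, for every $h$ and a.e.\ $x$,
\begin{enumerate}[(W1)]
\item $W^h(x,RF)=W^h(x,F)$ for all $R\in\SO$ and $F\in\M^3$;
\item $W^h(x,F)\ge\eta_1\dist^2(F,\SO)$ for all $F$, and $W^h(x,F)\le\eta_2\dist^2(F,\SO)$ if $\dist^2(F,\SO)\le\rho$;
\item $W^h(x,I+G)=Q^h(x,G)+o(|G|^2)$ as $G\to0$, for a quadratic form $Q^h(x,\cdot)$;
\item for small $h$, $|W^h(x,I+G)-Q^h(x,G)|\le\eps_h|G|^2$ whenever $|G|\le\sqrt h$.
\end{enumerate}
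\end{definition}

Condition (W4) follows, with $\eps_h=r(\sqrt h)$, from the usual requirement that the error in (W3) be at most $r(|G|)|G|^2$ for one monotone function $r$ with $r(0+)=0$. It is the form in which that requirement is used in \cite{MV}; see also Remark~\ref{rem:uniform}.

Since $\dist(I+G,\SO)=|\sym G|+O(|G|^2)$, (W2) and (W3) give
\begin{equation}\label{eq:Q}
\eta_1|\sym G|^2\le Q^h(x,G)=Q^h(x,\sym G)\le\eta_2|\sym G|^2 .
\end{equation}
The form $Q^h$ is measurable in $x$, being a pointwise limit of rescalings of $W^h$. We write $Q^h(x,G)=\LL^h(x)G\cdot G$ with a symmetric operator $\LL^h(x)$, and usually omit $x$. The product $\LL^hG\cdot F$ depends only on $\sym G$ and $\sym F$. From $Q^h(F-G)\ge0$ we get
\begin{equation}\label{eq:young}
Q^h(F)\ge2\,\LL^hG\cdot F-Q^h(G).
\end{equation}

We use the rigidity estimate of \cite{FJM} in the following form.

\begin{theorem}[{\cite[Proposition 4.1]{MM08}}]\label{thm:rigidity}
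Let $y_h\in W^{1,2}(\Omega;\R^3)$ satisfy $\|\dist(\nabla_hy_h,\SO)\|\le Ch$. Then there are smooth maps $R_h:(0,L)\to\SO$ with
\[
\|\nabla_hy_h-R_h\|\le Ch,\qquad \|R_h'\|+h\|R_h''\|\le C .
\]
\end{theorem}

\subsection{Description of the relaxation fields}

A \emph{rod field} is a triple $w=(b,\kappa,v)$ with $b,\kappa\in L^2((0,L);\R^3)$ and $v\in W^{1,2}(\Omega;\R^3)$. Its strain, its macroscopic part and its size are
\begin{gather*}
G_h(w)=\iota(b+\kappa\wedge d)+\nabla_hv,\qquad \xi(w)=(b_1,\kappa)\in L^2((0,L);\R^4),\\
|w|_h=|b|+|\kappa|+|\nabla_hv|+\tfrac1h|v|,\qquad \|w\|_h=\big\||w|_h\big\|_{L^2(\Omega)} .
\end{gather*}
Clearly $|G_h(w)|\le C|w|_h$. For a scalar function $\phi\in C^1([0,L])$ we have
\begin{equation}\label{eq:product}
G_h(\phi w)=\phi\,G_h(w)+\phi'\iota(v),\qquad |\phi w|_h\le C|w|_h .
\end{equation}
The term $\phi'\iota(v)$ is bounded by $Ch|w|_h$, so multiplication by $\phi$ almost commutes with $G_h$.

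Rod fields are related to displacements $u$ by
\begin{equation}\label{eq:linear}
u=U(x_1)+\theta(x_1)\wedge d+v,\qquad \theta'=\kappa,\qquad U'=b+\tfrac1h\,\theta\wedge e_1 .
\end{equation}
These relations imply $\nabla_hu=G_h(w)+\frac1h\hat\theta$, and hence
\begin{equation}\label{eq:symlinear}
\sym\nabla_hu=\sym G_h(w),\qquad \xi(w)=(U_1,\theta)' .
\end{equation}
Given $w$, we obtain such a $u$ by integration. The next lemma goes in the other direction.

\begin{lemma}\label{lem:korn}
Let $J$ be a bounded interval of length at least $h$. Every $u\in W^{1,2}(J\times\omega;\R^3)$ has the form \eqref{eq:linear}, with a rod field $w$ on $J\times\omega$ such that
\[
\big\||w|_h\big\|_{L^2(J\times\omega)}\le C(\omega)\|\sym\nabla_hu\|_{L^2(J\times\omega)} .
\]
\end{lemma}

\begin{proof}
Let $U(x_1)+\theta(x_1)\wedge d$ be the orthogonal projection of $u(x_1,\cdot)$ in $L^2(\omega;\R^3)$ onto the six-dimensional space of maps of this form. Then $U,\theta\in W^{1,2}(J;\R^3)$, and \eqref{eq:linear} defines $w$.

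Suppose first that $h=1$ and $J=(0,1)$. The map $u\mapsto w$ is linear and satisfies $\||w|_1\|\le C\|u\|_{W^{1,2}}$. It vanishes on the infinitesimal rigid motions $r(x)=r_0+\theta_0\wedge x$. The claim therefore follows from Korn's inequality $\inf_r\|u-r\|_{W^{1,2}}\le C\|\sym\nabla u\|$.

If $J=(t,t+h)$, apply this to $\frac1hu(t+hz_1,z')$. Its gradient is $\nabla_hu$ and its rod field is $(b,\kappa,\frac1hv)$, both evaluated at $(t+hz_1,z')$. In general, cover $J$ by subintervals of length $h$ that overlap at most twice, and add the squared estimates.
\end{proof}

The macroscopic part can be read off by testing with the classical stresses of extension, torsion and bending. Fix $\zeta\in C_c^\infty(\omega)$ with $\int_\omega\zeta=1$, and put
\[
s^0=\frac{e_1}{|\omega|},\qquad s^1=\tfrac12(0,\partial_3\zeta,-\partial_2\zeta)^t,\qquad s^2=\frac{x_3}{\mu_3}e_1,\qquad s^3=-\frac{x_2}{\mu_2}e_1 .
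\]
Let $\Sigma^i(x')$ be the symmetric matrix with first column $s^i$ and with $\Sigma^i_{jk}=0$ for $j,k\ge2$.

\begin{lemma}\label{lem:moments}
If $h\to0$ and $\|w_h\|_h\le C$, then for $i=0,\dots,3$
\[
\int_\omega\Sigma^i\cdot G_h(w_h)\ud x'-\xi_i(w_h)\wto0\quad\text{weakly in }L^2(0,L).
\]
\end{lemma}

\begin{proof}
For $w=(b,\kappa,v)$ we have
\[
\Sigma^i\cdot G_h(w)=s^i\cdot(b+\kappa\wedge d+\partial_1v)+\tfrac1h\big(s^i_2\partial_2v_1+s^i_3\partial_3v_1\big).
\]
The last term has zero integral over $\omega$, because $(s^i_2,s^i_3)$ is divergence free and compactly supported. Next, $\kappa\wedge d=(\kappa_2x_3-\kappa_3x_2,-\kappa_1x_3,\kappa_1x_2)^t$. By \eqref{eq:axes} and $\int_\omega x_j\partial_j\zeta=-1$ for $j=2,3$, this gives $\int_\omega s^i\cdot(b+\kappa\wedge d)=\xi_i(w)$. The difference in the statement thus equals $\partial_1\int_\omega s^i\cdot v_h\ud x'$. It is bounded in $L^2$, and it tends to zero in distributions since $\|v_h\|\le Ch$.
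\end{proof}

\subsection{The limit energy density}

By Korn's inequality on $(0,L)\times h\omega$, the space
\[
\mathcal E_h=\{\sym\nabla_hu:u\in W^{1,2}(\Omega;\R^3)\}=\{\sym G_h(w):w\text{ a rod field}\}
\]
is closed in $L^2$. Hence, by \eqref{eq:Q}, for $i=0,\dots,3$ there is a unique $E_h^i\in\mathcal E_h$ with
\begin{equation}\label{eq:corrector}
\int_\Omega\LL^hE_h^i\cdot E\ud x=\int_\Omega\Sigma^i\cdot E\ud x\qquad\text{for all }E\in\mathcal E_h,
\end{equation}
and $\|E_h^i\|\le C$. This is the strain of the linearized rod under the end tractions $\pm s^i$. We define the \emph{compliance matrix} $S_h$ by
\[
(S_h)_{ij}(x_1)=\int_\omega\Sigma^i\cdot E_h^j\ud x',\qquad i,j=0,\dots,3 .
\]
It is bounded in $L^2(0,L)$. Therefore \emph{every sequence $h_n\to0$ has a subsequence that satisfies the following assumption}.

\begin{assumption}\label{ass:S}
The sequence $h_n\to0$ is such that $S_{h_n}\wto S$ weakly in $L^2((0,L);\R^{4\times4})$.
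\end{assumption}

From now on $h$ runs through such a sequence. We first replace the strains $E^i_h$ by fields that are small enough for the Taylor expansion of $W^h$.

\begin{lemma}\label{lem:bounded}
There are rod fields $w_h^i$, $i=0,\dots,3$, such that
\[
\|w_h^i\|_h\le C,\qquad |w_h^i|_h\le Ch^{-1/4}\ \text{a.e.},\qquad \|\sym G_h(w_h^i)-E_h^i\|\to0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:korn}, $E_h^i=\sym G_h(w)$ with $\|w\|_h\le C$. Lemma~\ref{lem:trunc} gives a level $\lambda\in[1,h^{-1/4}]$ and a rod field $w_h^i$ with $|w_h^i|_h\le C\lambda$. This field agrees with $w$ outside a set $B$ with $\lambda^2|B|\le C/|\log h|$. The first two bounds follow. The difference $D=E_h^i-\sym G_h(w_h^i)$ lies in $\mathcal E_h$ and vanishes outside $B$. Testing \eqref{eq:corrector} with $D$, we find
\[
\eta_1\|D\|^2\le\int_\Omega\LL^hD\cdot D=\int_B\big(\Sigma^i-\LL^hG_h(w_h^i)\big)\cdot D\le C\lambda|B|^{1/2}\|D\| .
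\]
Thus $\|D\|\le C|\log h|^{-1/2}$.
\end{proof}

For $\varphi\in C_c^1((0,L);\R^4)$ we put
\[
w_h^\varphi=\sum_{i=0}^3\varphi_iw_h^i,\qquad G_h^\varphi=G_h(w_h^\varphi).
\]
Lemmas~\ref{lem:moments} and~\ref{lem:bounded} give $\xi_i(w_h^j)\wto S_{ij}$. Together with \eqref{eq:product} this yields
\begin{equation}\label{eq:wphi}
\|w_h^\varphi\|_h\le C,\qquad |w_h^\varphi|_h\le Ch^{-1/4},\qquad \xi(w_h^\varphi)\wto S\varphi\ \text{ in }L^2 .
\end{equation}
The rest of the proof is based on the following identity.

\begin{lemma}\label{lem:key}
Let $\varphi\in C_c^1((0,L);\R^4)$. If $\|w_h\|_h\le C$ and $\xi(w_h)\wto\xi$ in $L^2$, then
\begin{equation}\label{eq:key}
\int_\Omega\LL^hG_h^\varphi\cdot G_h(w_h)\ud x\to\int_0^L\varphi\cdot\xi\ud x_1 .
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
\int_\Omega Q^h(G_h^\varphi)\ud x\to\int_0^L\varphi\cdot S\varphi\ud x_1 .
\end{equation}
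\end{lemma}

\begin{proof}
We move $\varphi_i$ from one factor to the other by \eqref{eq:product}, and then use Lemma~\ref{lem:bounded}, equation \eqref{eq:corrector} and Lemma~\ref{lem:moments}, in this order:
\begin{align*}
\int_\Omega\LL^hG_h(\varphi_iw_h^i)\cdot G_h(w_h)
&=\int_\Omega\LL^hE_h^i\cdot G_h(\varphi_iw_h)+o(1)\\
&=\int_\Omega\Sigma^i\cdot G_h(\varphi_iw_h)+o(1)
=\int_0^L\varphi_i\,\xi_i(w_h)+o(1).
\end{align*}
Summation over $i$ gives \eqref{eq:key}. The choice $w_h=w_h^\varphi$ gives \eqref{eq:energy}.
\end{proof}

For $\xi=(a,\kappa)\in L^2((0,L);\R^4)$ we write
\[
m(\xi)=ae_1+\kappa\wedge d,\qquad w[\xi]=(ae_1,\kappa,0),
\]
so that $G_h(w[\xi])=\iota(m(\xi))$ and $\xi(w[\xi])=\xi$.

\begin{lemma}\label{lem:S}
For a.e.\ $x_1$ the matrix $S(x_1)$ is symmetric and satisfies $c|p|^2\le p\cdot S(x_1)p\le C|p|^2$ for all $p\in\R^4$. The constants depend only on $\omega,\eta_1,\eta_2$.
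\end{lemma}

\begin{proof}
By \eqref{eq:key}, $\int\varphi\cdot S\tilde\varphi=\lim\int\LL^hG_h^\varphi\cdot G_h^{\tilde\varphi}$. This is symmetric in $\varphi$ and $\tilde\varphi$, so $S=S^t$. Put $q=\int\varphi\cdot S\varphi$. Using \eqref{eq:key} with $w_h=w[\varphi]$ in the first line and Lemma~\ref{lem:moments} in the second, we get
\begin{align*}
\|\varphi\|^2&=\lim\int_\Omega\LL^hG_h^\varphi\cdot\iota(m(\varphi))\le Cq^{1/2}\|\varphi\|,\\
q&=\lim\int_\Omega\sum_i\varphi_i\Sigma^i\cdot G_h^\varphi\le Cq^{1/2}\|\varphi\| .
\end{align*}
Both inequalities come from Cauchy--Schwarz, \eqref{eq:Q} and \eqref{eq:energy}, with $C=C(\omega,\eta_1,\eta_2)$. Hence $c\|\varphi\|^2\le q\le C\|\varphi\|^2$. Now take $\varphi=\phi p$ with $p$ rational and $\phi\in C_c^1(0,L)$ arbitrary.
\end{proof}

For $\xi\in\R^4$ and skew $A\in\M^3$ we define the limit densities
\begin{equation}\label{eq:defQ}
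Q(x_1,\xi)=\xi\cdot S(x_1)^{-1}\xi,\qquad Q_0(x_1,A)=\min_{a\in\R}Q\big(x_1,(a,\axl A)\big).
\end{equation}
Both are quadratic forms, measurable in $x_1$, uniformly bounded and uniformly positive definite. The minimizer $a_{\min}(x_1,A)$ is linear in $A$, with bounded measurable coefficients. For open $O\subset(0,L)$ and $\xi\in L^2((0,L);\R^4)$ we have
\begin{equation}\label{eq:dual}
\int_OQ(x_1,\xi)\ud x_1=\sup_{\varphi\in C_c^1(O;\R^4)}\int_O\big(2\varphi\cdot\xi-\varphi\cdot S\varphi\big)\ud x_1 ,
\end{equation}
as one sees by completing the square and letting $\varphi\to S^{-1}\xi$ in $L^2(O)$.

We now compare $Q$ with the density of \cite{MV}. Let $O\subset[0,L]$ be open. Call $\psi_h\in W^{1,2}(O\times\omega;\R^3)$ a \emph{relaxation sequence} if
\[
(\psi_{h,1},h\psi_{h,2},h\psi_{h,3})\to0\ \text{ in }L^2(O\times\omega),\qquad\int_\omega x_3\psi_{h,2}\ud x'\to0\ \text{ in }L^2(O).
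\]
Let $K^-(m,O)$ and $K^+(m,O)$ be the infima, over all relaxation sequences, of the lower and the upper limit of
\[
\int_{O\times\omega}Q^h\big(\iota(m)+\nabla_h\psi_h\big)\ud x .
\]

\begin{proposition}\label{prop:K}
Under Assumption~\ref{ass:S}, for every $\xi\in L^2((0,L);\R^4)$ and every open $O\subset[0,L]$,
\[
K^-(m(\xi),O)=K^+(m(\xi),O)=\int_OQ(x_1,\xi)\ud x_1 .
\]
\end{proposition}

\begin{proof}
We may assume $O\subset(0,L)$. Fix $\varphi\in C_c^1(O;\R^4)$. A displacement $\psi$ of the form \eqref{eq:linear} satisfies
\begin{equation}\label{eq:components}
\psi_1=U_1+\theta_2x_3-\theta_3x_2+v_1,\qquad\int_\omega x_3\psi_2\ud x'=-\mu_3\theta_1+\int_\omega x_3v_2\ud x' .
\end{equation}

\emph{Lower bound.} Let $\psi_h$ be a relaxation sequence. We pass to a subsequence that attains the lower limit of the energies, which we may assume finite. Then $\sym\nabla_h\psi_h$ is bounded in $L^2$. Choose $\phi\in C_c^1(O)$ equal to $1$ near $\supp\varphi$. Only finitely many components of $O$ meet $\supp\phi$. On each of them Lemma~\ref{lem:korn} represents $\psi_h$, for small $h$, by a rod field $z_h$ of bounded norm. In particular $v_h\to0$ in $L^2$, so \eqref{eq:components} gives $(U_{h,1},\theta_h)\to0$ in $L^2$. By \eqref{eq:symlinear}, $\xi(z_h)\wto0$.

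Thus Lemma~\ref{lem:key} applies to $w_h=w[\xi]+\phi z_h$. On $\supp\varphi\times\omega$ we have $\sym G_h(w_h)=\sym(\iota(m(\xi))+\nabla_h\psi_h)$, and elsewhere $G_h^\varphi=0$. By \eqref{eq:young},
\[
\int_{O\times\omega}Q^h\big(\iota(m(\xi))+\nabla_h\psi_h\big)\ge2\int_\Omega\LL^hG_h^\varphi\cdot G_h(w_h)-\int_\Omega Q^h(G_h^\varphi).
\]
The right-hand side tends to $\int_O(2\varphi\cdot\xi-\varphi\cdot S\varphi)$. Now \eqref{eq:dual} gives $K^-\ge\int_OQ(x_1,\xi)$.

\emph{Upper bound.} Let $\psi_h$ be the displacement \eqref{eq:linear} of the rod field $w_h^\varphi-w[S\varphi]$, with $U_h(0)=\theta_h(0)=0$. This field is bounded and its macroscopic part tends weakly to zero. Hence $\theta_h$, $U_{h,1}$ and $hU_h$ tend to zero uniformly, and $v_h\to0$ in $L^2$. By \eqref{eq:components}, $\psi_h$ is a relaxation sequence. Moreover,
\[
\sym\big(\iota(m(\xi))+\nabla_h\psi_h\big)=\sym\big(G_h^\varphi+\iota(m(\xi-S\varphi))\big).
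\]
The triangle inequality and \eqref{eq:energy} give
\[
(K^+)^{1/2}\le\Big(\int_O\varphi\cdot S\varphi\Big)^{1/2}+C\|\xi-S\varphi\|_{L^2(O)},
\]
with $C$ independent of $\varphi$. Let $\varphi\to S^{-1}\xi$ in $L^2(O)$.
\end{proof}

\begin{remark}\label{rem:MV}
The main theorems of \cite{MV} assume that $K^-$ and $K^+$ have a common value $K$ that does not depend on the sequence $(h_n)$. Their $Q$ is the density of $K(m(\xi),\cdot)$, and their $Q_0$ is its minimum over $a$. Under that hypothesis, Proposition~\ref{prop:K} shows that all weak limit points of $S_h$ coincide. Then every sequence satisfies Assumption~\ref{ass:S}, and \eqref{eq:defQ} gives exactly their $Q$ and $Q_0$. The two theorems below therefore contain those of \cite{MV}. Without that hypothesis, they hold along a subsequence of any given sequence.
\end{remark}

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-limit}

Both bounds use the nonlinear counterpart of \eqref{eq:linear}. Let $R:(0,L)\to\SO$ be Lipschitz, and let $y$ and $w=(b,\kappa,v)$ be related by
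\begin{equation}\label{eq:nonlinear}
y=\bar y(x_1)+hR(d+v),\qquad R'=R\hat\kappa,\qquad\bar y'=R(e_1+hb).
\end{equation}
Differentiation gives the exact formula
\begin{equation}\label{eq:F}
\nabla_hy=R(I+hF),\qquad F=G_h(w)+\iota(\kappa\wedge v).
\end{equation}
By (W1) and (W4), for small $h$,
\begin{equation}\label{eq:taylor}
\big|h^{-2}W^h(x,\nabla_hy)-Q^h(x,F)\big|\le\eps_h|F|^2\qquad\text{where }|F|\le h^{-1/2}.
\end{equation}

\begin{theorem}\label{thm:lower}
Let $h$ run through a sequence that satisfies Assumption~\ref{ass:S}. Let $y_h\in W^{1,2}(\Omega;\R^3)$ satisfy $\int_\Omega W^h(x,\nabla_hy_h)\ud x\le Ch^2$. Then:
\begin{enumerate}[(a)]
\item on a subsequence, $\nabla_hy_h\to R$ strongly in $L^2$ for some $R\in W^{1,2}((0,L);\SO)$;
\item on every such subsequence,
\[
\liminf_{h\to0}\frac1{h^2}\int_\Omega W^h(x,\nabla_hy_h)\ud x\ge\int_0^LQ_0(x_1,R^tR')\ud x_1 .
\]
\end{enumerate}
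\end{theorem}

\begin{proof}
By (W2), Theorem~\ref{thm:rigidity} provides rotations $R_h$. On a subsequence they converge weakly in $W^{1,2}$ and uniformly, which proves (a). For (b) we may assume that the rescaled energies converge and that $R_h\to R$ in this sense. We also note that
\[
\|R_h'\|_{L^\infty}^2\le L^{-1}\|R_h'\|^2+2\|R_h'\|\,\|R_h''\|\le C/h .
\]

Let $\bar y_h$ be the mean of $y_h$ over $\omega$, and define $w_h=(b_h,\kappa_h,v_h)$ and $F_h$ by \eqref{eq:nonlinear} and \eqref{eq:F}. Then $\|F_h\|+\|\kappa_h\|\le C$ and $|\kappa_h|\le Ch^{-1/2}$. The function $b_h$ is the mean of $F_he_1$ over $\omega$, so $\|b_h\|\le C$. The function $v_h$ has zero mean over $\omega$, and $\frac1h\partial_jv_h=F_he_j$ for $j=2,3$. Poincar\'e's inequality on $\omega$ gives $\|v_h\|\le Ch$, and so $\|\kappa_h\wedge v_h\|\le Ch^{1/2}$. The first column of \eqref{eq:F} now bounds $\partial_1v_h$. Thus
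\[
\|w_h\|_h\le C,\qquad\|F_h-G_h(w_h)\|\to0 .
\]
Since $\hat\kappa_h=R_h^tR_h'\wto R^tR'$, on a further subsequence $\xi(w_h)\wto\xi=(a,\axl(R^tR'))$ for some $a\in L^2(0,L)$.

Fix $\varphi\in C_c^1((0,L);\R^4)$, and let $\chi_h$ be the characteristic function of $\{|F_h|\le h^{-1/2}\}$. By \eqref{eq:wphi},
\[
\int_\Omega(1-\chi_h)|G_h^\varphi|\,|F_h|\le Ch^{-1/4}h^{1/2}\|F_h\|^2\to0 .
\]
Using $W^h\ge0$, \eqref{eq:taylor} and \eqref{eq:young}, we obtain
\begin{align*}
\frac1{h^2}\int_\Omega W^h(x,\nabla_hy_h)&\ge\int_\Omega Q^h(\chi_hF_h)+o(1)\\
&\ge2\int_\Omega\LL^hG_h^\varphi\cdot G_h(w_h)-\int_\Omega Q^h(G_h^\varphi)+o(1).
\end{align*}
By Lemma~\ref{lem:key} the last line tends to $\int_0^L(2\varphi\cdot\xi-\varphi\cdot S\varphi)$. By \eqref{eq:dual}, the supremum over $\varphi$ is $\int_0^LQ(x_1,\xi)\ge\int_0^LQ_0(x_1,R^tR')$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $h$ run through a sequence that satisfies Assumption~\ref{ass:S}. For every $R\in W^{1,2}((0,L);\SO)$ there are $y_h\in W^{1,2}(\Omega;\R^3)$ such that:
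\begin{enumerate}[(a)]
\item $y_h\to\int_0^{x_1}Re_1$ strongly in $W^{1,2}$, and $\nabla_hy_h\to R$ strongly in $L^2$;
\item $\displaystyle\lim_{h\to0}\frac1{h^2}\int_\Omega W^h(x,\nabla_hy_h)\ud x=\int_0^LQ_0(x_1,R^tR')\ud x_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\kappa\in L^2((0,L);\R^3)$ let $P[\kappa]$ solve the linear problem $P'=P\hat\kappa$, $P(0)=R(0)$. It takes values in $\SO$, because $(PP^t)'=0$. If $\kappa_k\wto\kappa$ in $L^2$, then $P[\kappa_k]\to P[\kappa]$ uniformly. Indeed, the sequence is bounded in $W^{1,2}$, and every uniform limit point solves the limit problem.

Fix $\varphi\in C_c^1((0,L);\R^4)$ and write $w_h^\varphi=(b_h,\kappa_h,v_h)$. Define $y_h^\varphi$ by \eqref{eq:nonlinear}, with the rotation $P[\kappa_h]$ and $\bar y(0)=0$. By \eqref{eq:wphi}, $|\kappa_h|\le Ch^{-1/4}$ and $|v_h|\le Ch^{3/4}$. The strain $F_h$ in \eqref{eq:F} therefore satisfies
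\[
|F_h-G_h^\varphi|\le Ch^{1/2},\qquad|F_h|\le Ch^{-1/4}<h^{-1/2}\quad\text{for small }h .
\]
So \eqref{eq:taylor} holds on all of $\Omega$, and \eqref{eq:energy} gives
\[
\frac1{h^2}\int_\Omega W^h(x,\nabla_hy_h^\varphi)\ud x\to\int_0^L\varphi\cdot S\varphi\ud x_1 .
\]
Write $S\varphi=(a^\varphi,\kappa^\varphi)$. Since $\kappa_h\wto\kappa^\varphi$, we have $\nabla_hy_h^\varphi\to P[\kappa^\varphi]$ and $y_h^\varphi\to\int_0^{x_1}P[\kappa^\varphi]e_1$ in $L^\infty$.

Finally, put $A=R^tR'$ and $\xi=(a_{\min}(\cdot,A),\axl A)$, and choose $\varphi^k\to S^{-1}\xi$ in $L^2$. Then $P[\kappa^{\varphi^k}]\to P[\axl A]=R$ uniformly, and
\[
\int_0^L\varphi^k\cdot S\varphi^k\to\int_0^LQ(x_1,\xi)=\int_0^LQ_0(x_1,A).
\]
Take $y_h=y_h^{\varphi^{k(h)}}$ with $k(h)\to\infty$ slowly enough. Then (b) holds, $\nabla_hy_h\to R$ and $y_h\to\int_0^{x_1}Re_1$ in $L^2$. Since $\partial_jy_h=h(\nabla_hy_h)e_j\to0$ for $j=2,3$, the last convergence holds in $W^{1,2}$.
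\end{proof}

\begin{remark}\label{rem:uniform}
In the 2014 preprint of \cite{MV}, the bound by $r(|G|)|G|^2$ is printed with $\limsup_{h\to0}$ taken at fixed $x$ and $G$. It has to be read uniformly, as it is in the proofs there and in the hypotheses of \cite{Paw}. To see this, put $\delta(F)=\dist(F,\SO)$. Let $W^h=\delta^2$ where $h^2<\delta<h^{1/2}$, and $W^h=2\delta^2$ elsewhere. Then $Q^h(G)=2|\sym G|^2$, and the pointwise condition holds. The recovery sequences constructed above for the density $\delta^2$ can be chosen with $\delta(\nabla_hy_h)<h^{1/2}$. Their rescaled $W^h$-energy then tends to half of the value in Theorem~\ref{thm:lower}(b).
\end{remark}

\section{Appendix}

We recall the classical Lipschitz truncation \cite{Liu,AF}; see also \cite[Section 6.6.3]{EG}. Let $V\in W^{1,2}(\R^3;\R^3)$, and let $g$ be the Hardy--Littlewood maximal function of $|V|+|\nabla V|$, so that $\|g\|\le C\|V\|_{W^{1,2}}$. For every $\lambda>0$ there is a map $V_\lambda$ with $\|V_\lambda\|_{W^{1,\infty}}\le C\lambda$ such that $V_\lambda=V$ and $\nabla V_\lambda=\nabla V$ a.e.\ on $\{g\le\lambda\}$. The constants are absolute.

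\begin{lemma}\label{lem:trunc}
For every rod field $w=(b,\kappa,v)$ there are $\lambda\in[1,h^{-1/4}]$, a measurable set $B\subset\Omega$ and a rod field $\tilde w=(\tilde b,\tilde\kappa,\tilde v)$ such that
\[
|\tilde w|_h\le C\lambda\ \text{ a.e.},\qquad\lambda^2|B|\le\frac{C\|w\|_h^2}{|\log h|},
\]
and $\tilde w=w$, $\nabla\tilde v=\nabla v$ a.e.\ in $\Omega\setminus B$. The constant depends only on $\omega$.
\end{lemma}

\begin{proof}
Put $V(z)=\frac1hv(hz_1,z')$ on $(0,L/h)\times\omega$, so that $\|V\|_{W^{1,2}}^2\le\frac1h\|w\|_h^2$. We extend $V$ to $\R^3$. First reflect it across both ends and cut off within distance $1$ of them. Then apply in each cross-section a fixed linear extension operator for $\omega$ that is bounded on $L^2$ and on $W^{1,2}$. This multiplies the norm by at most $C(\omega)$.

With $g$ as above, the function $f(x)=|b(x_1)|+|\kappa(x_1)|+g(x_1/h,x')$ satisfies $\|f\|_{L^2(\Omega)}\le C\|w\|_h$. We have
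\[
\int_1^{h^{-1/4}}\lambda^2\,|\{f>\lambda\}|\,\frac{\mathrm d\lambda}\lambda\le\tfrac12\|f\|^2,\qquad\int_1^{h^{-1/4}}\frac{\mathrm d\lambda}\lambda=\tfrac14|\log h| .
\]
Hence for some $\lambda\in[1,h^{-1/4}]$ the set $B=\{x\in\Omega:f(x)>\lambda\}$ satisfies $\lambda^2|B|\le2\|f\|^2/|\log h|$. The field given by
\[
\tilde b=b\,\chi_{\{|b|\le\lambda\}},\qquad\tilde\kappa=\kappa\,\chi_{\{|\kappa|\le\lambda\}},\qquad\tilde v(x)=hV_\lambda(x_1/h,x')
\]
has the required properties.
\end{proof}

\end{document}
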